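\documentclass[amsmath,amssymb,onecolumn]{revtex4-1}
\usepackage[colorlinks=true]{hyperref}
\begin{document}

\title{Universality classes of nonsingular black holes in $4D$ Einstein-Gauss-Bonnet gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonsingular AdS black holes in $4D$ Einstein-Gauss-Bonnet (EGB) gravity have been studied one model at a time and found to have Van der Waals critical exponents. We determine all the exponents they can have, for an arbitrary core obeying the weak energy condition and either sign of the coupling $\alpha$. A critical point is labelled by an odd integer $\delta\ge3$ and an integer $m\le3$, and for $m<\delta$ it has $\beta=1/(\delta-m)$ and $\gamma=(\delta-1)/(\delta-m)$. The value $m\ge2$ occurs exactly when the density at the horizon is two thirds of the mean interior density. The value $m=3$ requires in addition $r_+^2=-6\alpha$, and gives $\lambda$-lines and tricritical points. We realize every allowed class as the black hole of lowest Gibbs free energy. One class has the exponents $(0,1/3,4/3,5)$, which include Guggenheim's cube-root law. A sum of two Hayward cores already gives $\beta=1$, $\gamma=2$, whereas a single Hayward or Bardeen core has exactly one critical point, of Van der Waals type, for every $\alpha\ge0$. We also give a fixed action for which the black holes of all masses are solutions and their thermodynamic entropy is the Wald entropy.
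\end{abstract}

\maketitle

\section{Introduction}

A black hole need not contain a curvature singularity if its centre is replaced by a de Sitter core. The standard examples are the metrics of Bardeen \cite{Bardeen} and Hayward \cite{Hayward}. They belong to the family of Fan and Wang \cite{FanWang} and can be sourced by nonlinear electrodynamics (NED) \cite{ABG}. The profile of the core is not known, so it is useful to ask which properties hold for every profile.

In black hole chemistry the cosmological constant is a pressure and the mass is an enthalpy \cite{KRT}. Charged AdS black holes then have a critical point with the Van der Waals exponents $\beta=1/2$, $\gamma=1$, $\delta=3$ \cite{KM}. Exceptions are rare. Hyperbolic Lovelock black holes of odd order $K$ have isolated critical points, where two first-order lines meet, with $\beta=1$, $\gamma=K-1$, $\delta=K$ \cite{Frassino,Dolan}. Spherical examples exist in quasi-topological gravity with scalar hair \cite{Dykaar}. In four dimensions, $\beta=1$, $\gamma=2$ was found for singular charged black holes corrected by the conformal anomaly \cite{Hu,Heat}. All these exceptions have $\beta=1$. Lines of critical points, or $\lambda$-lines, are known in a few theories \cite{HMT,Dykaar,Horava}.

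The Gauss-Bonnet term contributes to four-dimensional dynamics after a rescaling of its coupling \cite{GL}, a limit that has a scalar-tensor formulation \cite{LuPang}. Ref.~\cite{Absence} found no isolated critical points in the four-dimensional regularization of Lovelock gravity. Kumar and Ghosh \cite{KG} studied the Hayward-AdS black hole of $4D$ EGB gravity. They located its critical point numerically for sample couplings and obtained the Van der Waals exponents (see also \cite{Zhang,Fan}). Later work has treated the thermodynamics of other regular models \cite{HKMS,BS,Li,Elaima}. The critical exponents reported for regular black holes are, to our knowledge, all of Van der Waals type. It has also been stressed that changing the mass of a regular black hole at fixed core changes its minimally coupled NED Lagrangian \cite{Bokulic,Tosh}, so that the phases being compared belong to different theories.

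In this paper we replace the Hayward core by an arbitrary one and classify the critical points completely. We show that their exponents are
\begin{equation}\label{main}
\tilde\alpha=\frac{\delta-1-2m}{\delta-m},\qquad \beta=\frac1{\delta-m},\qquad \gamma=\frac{\delta-1}{\delta-m},\qquad \delta=3,5,7,\dots,
\end{equation}
where $\tilde\alpha$ is the exponent of the two-phase heat capacity. Here $m\in\{1,2\}$ for $\alpha\ge0$ and $m\in\{1,2,3\}$ for $\alpha<0$, and the case $m=\delta=3$ is a $\lambda$-line. Every one of these classes occurs for a core obeying the weak energy condition (WEC). The result of Ref.~\cite{KG} is the case $m=1$, $\delta=3$. We know of no earlier black hole in the series $m=2$, $\delta\ge5$.

Section~\ref{sol} gives the solutions and a fixed action for them, and Sec.~\ref{chem} derives their thermodynamics. Section~\ref{stab} obtains the global phase diagram of the standard cores. We derive Eq.~(\ref{main}) in Sec.~\ref{exp}, construct all the classes in Sec.~\ref{real}, and conclude in Sec.~\ref{con}.

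\section{$4D$ EGB gravity with a nonsingular core}\label{sol}

We take
\begin{equation}\label{metric}
ds^2=-N^2f\,dt^2+f^{-1}dr^2+r^2d\Omega_2^2,\qquad \psi=\frac{1-f}{r^2},\qquad \Lambda=-\frac3{l^2}.
\end{equation}
A magnetic NED source has energy density $\rho$, radial pressure $-\rho$ and tangential pressure $-\rho-r\rho'/2$. The WEC therefore reads $\rho\ge0$, $\rho'\le0$. The $4D$ EGB equations give $N=1$ and \cite{GL,KG}
\begin{equation}\label{egb}
\left[r^3\left(\psi+\alpha\psi^2+l^{-2}\right)\right]'=8\pi r^2\rho .
\end{equation}

Let $\sigma(r)$ be the fraction of the mass $M>0$ inside radius $r$, with $\sigma(0)=0$ and $\sigma(\infty)=1$. The density and the mean interior density are $\rho=M\sigma'/4\pi r^2$ and $\bar\rho=3M\sigma/4\pi r^3$. We call $\sigma$ a \emph{core} if $\rho$ is smooth, positive and non-increasing for $r>0$, is not constant near $r=0$, and has a finite limit there with $r\rho'\to0$. Every core thus obeys the WEC. With $w=r^3/\sigma$, the regular solution of Eq.~(\ref{egb}) is
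\begin{equation}\label{w}
w(r)\left(\psi+\alpha\psi^2+l^{-2}\right)=2M,\qquad
f=1+\frac{r^2}{2\alpha}\left(1-\sqrt{1+\frac{8\alpha M}{w}-\frac{4\alpha}{l^2}}\right),
\end{equation}
on the branch $1+2\alpha\psi>0$ that has an Einstein limit. Ref.~\cite{KG} treats $w=r^3+g^3$.

The AdS vacuum requires $4\alpha<l^2$. If the radicand is also positive at $r=0$, then $\psi$, $r\psi'$ and $r^2\psi''$ are bounded, and hence so is the curvature. This is automatic for $\alpha\ge0$. For $\alpha<0$ it is the condition
\begin{equation}\label{reg}
\frac{2M}{w(0)}<\frac1{l^2}+\frac1{4|\alpha|}.
\end{equation}

It is convenient to use $y=1/r$ and $D=y\,d/dy$, and to describe a core by
\begin{equation}\label{u}
u(y)=\frac{\rho}{\bar\rho-\rho}>0 .
\end{equation}
Differentiating $\bar\rho$ and $\rho=\bar\rho u/(1+u)$ gives
\begin{equation}\label{slopes}
\frac{rw'}{w}=\frac3{1+u},\qquad -\frac{r\rho'}{\rho}=\frac{3+Du/u}{1+u}.
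\end{equation}
Conversely, a smooth positive $u$ defines a core through $\ln\sigma=-\int_0^y3u\,ds/[s(1+u)]$ provided that
\begin{equation}\label{adm}
u=O(y)\ \ (y\to0),\qquad Du/u\to\nu>0\ \ (y\to\infty),\qquad Du/u\ge-3 .
\end{equation}
The first condition makes the mass finite. By Eq.~(\ref{slopes}), the second gives $w(0)>0$ and $r\rho'\to0$, and the third is the WEC.

We next show that the solutions (\ref{w}) of all masses belong to one theory. The idea of using a magnetic field to pick out curvature components is due to Cano and Murcia \cite{CM}, and reduced actions of the resulting type appear in Ref.~\cite{KMT}. Write $w=g^3W(r/g)$, where $g$ is the size of the core and $W$ its shape. For a field strength $F_{ab}$ and a fixed coupling $\mu>0$, define
\begin{equation}
\mathcal F=\tfrac14F_{ab}F^{ab},\qquad x=(2\mu\mathcal F)^{-1/4},\qquad e^a{}_b=\frac{F^{ac}F_{bc}}{2\mathcal F},\qquad \bar e^a{}_b=\delta^a_b-e^a{}_b,
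\end{equation}
and $R_1=\bar e^{ac}\bar e^{bd}R_{abcd}$, $R_2=e^{ac}\bar e^{bd}R_{abcd}$, $R_3=\frac12e^{ac}e^{bd}R_{abcd}$. Let $\mathcal C(x)$ and $\mathcal B(x)$ satisfy $\mathcal C'=2W/x^2$ and $\mathcal B'=W/x^4$. The action is $(16\pi)^{-1}\int d^4x\sqrt{-g}\,L$, with
\begin{equation}\label{action}
L=\frac{\mathcal C}{x^2}R_1+\frac{\mathcal C'}{x}R_2+\mathcal C''R_3-\frac{2\Lambda W'}{3x^2}
+\alpha\left(\mathcal B\,\mathcal L_{GB}+4x\mathcal B'R_2R_3+2x^2\mathcal B''R_3^2\right).
\end{equation}
It contains neither the mass nor the charge. For $W=x^3$, $\mathcal C=x^2$ and $\alpha=0$ it is $R-2\Lambda$.

For a monopole $F=q\sin\theta\,d\theta\wedge d\phi$, the tensor $e$ projects onto the sphere, and $x=r/g$ with $g=(\mu q^2)^{1/4}$. The size of the core is therefore a conserved charge. With $z=1-f$ and $\kappa=2(Nf)'-Nf'$, the metric (\ref{metric}) has
\begin{equation}
R_1=-\frac{\kappa'}N,\qquad R_2=-\frac{2(Nf)'}{Nr},\qquad R_3=\psi,\qquad \mathcal L_{GB}=-\frac{4(z\kappa)'}{Nr^2}.
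\end{equation}
Now integrate the $R_1$ and $\mathcal L_{GB}$ terms of $Nr^2L$ by parts. All terms containing $(Nf)'$ cancel. The terms linear in curvature leave $N(2wz/r^2)'$, and the quadratic ones leave $N(2\alpha wz^2/r^4)'$. The reduced action is thus
\begin{equation}
\frac12\int dt\,dr\,N\left[w\left(\psi+\alpha\psi^2+l^{-2}\right)\right]' .
\end{equation}
Varying $N$ gives Eq.~(\ref{w}), with $M$ an integration constant, and varying $f$ gives $N'=0$. By symmetric criticality \cite{Palais} these solve the full equations. Indeed, an electric field and $g_{tr}$ enter evenly by time reversal, and the angular equation follows from the Bianchi identity. In this description, $\rho$ is the effective source in Eq.~(\ref{egb}).

\section{Chemistry of the nonsingular black holes}\label{chem}

From now on $y=1/r_+$, the core is held fixed, and
\begin{equation}
\tau=4\pi T,\qquad \Pi=8\pi P=3/l^2,\qquad H(y)=y^2+\alpha y^4 .
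\end{equation}
Horizons lie in the range $1+2\alpha y^2>0$, where $H$ is positive and increasing. For $\alpha>0$ the pressure obeys $\Pi<3/4\alpha$. Setting $\psi=y^2$ in Eq.~(\ref{w}) gives the mass and the volume,
\begin{equation}\label{M}
M=\frac w2\left(H+\frac\Pi3\right),\qquad V=\left(\frac{\partial M}{\partial P}\right)_{r_+}=\frac{4\pi}3w .
\end{equation}
Only $R_1$ and $\mathcal L_{GB}$ contribute to the Wald entropy \cite{Wald} of (\ref{action}), because $e$ annihilates the horizon binormal. We get
\begin{equation}\label{S}
S=\pi g^2\mathcal C(r_+/g)+4\pi\alpha\,\mathcal B(r_+/g),\qquad \frac{dS}{dr_+}=2\pi wy^2(1+2\alpha y^2)>0 .
\end{equation}
For the Hayward core this is, up to a constant, $\pi r_+^2+4\pi\alpha\ln r_+-2\pi g^3(3r_+^2+2\alpha)/3r_+^3$. That is exactly the entropy which Kumar and Ghosh obtained by integrating $dM/T$.

Differentiating Eq.~(\ref{w}) at the horizon, where $f'=\tau$, and using Eq.~(\ref{slopes}) gives the equation of state
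\begin{equation}\label{eos}
\Pi(y,\tau)=(\tau+2y)\,a(y)-3H(y),\qquad a(y)=y(1+2\alpha y^2)(1+u)=2\frac{dS}{dV}.
\end{equation}
Equations (\ref{M})--(\ref{eos}) give $\partial M/\partial r_+=\frac12wy^2(1+2\alpha y^2)\tau=T\,dS/dr_+$. Hence the first law $dM=TdS+VdP$ holds within a single theory at fixed charge.

At given $T,P>0$ we regard $G=M(r_+,P)-TS(r_+)$ as a function of $V$, which increases strictly with $r_+$. Then
\begin{equation}\label{G}
\frac{\partial G}{\partial V}=P-P(V,T).
\end{equation}
The black holes are the stationary points of $G$, and the equilibrium one is its global minimum. We shall use two properties of this minimum.

(i) It is an outermost horizon. A larger horizon with the same mass would have larger $S$ and so smaller $G$.

(ii) If it is unique at $(T_c,P_c)$, all global minima approach it as $(T,P)\to(T_c,P_c)$. Indeed $G\to+\infty$ as $r_+\to\infty$, since $M\ge\Pi r_+^3/6$ and $S=O(r_+^2)$. For $\alpha\ge0$, also $G\to+\infty$ as $r_+\to0$, since $M\ge w(0)y^2/2$ and $S$ is increasing. Both limits are locally uniform in $(T,P)$. For $\alpha<0$ we include the endpoint $r_+^2=2|\alpha|$ among the competitors.

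We compare black holes only with each other. The Hawking-Page transition depends on an additive constant in $S$ that the field equations do not fix.

\section{Stability and $P-V$ criticality}\label{stab}

The heat capacity $C_P=-T(a/2)^2/(\partial P/\partial V)_T$ is positive exactly where $\Pi_y>0$. Consider first $\alpha\ge0$ and the standard cores $w=(r^\nu+g^\nu)^{3/\nu}$ with $\nu\ge1$ and $g>0$ \cite{FanWang}. The Bardeen and Hayward cores are $\nu=2$ and $\nu=3$. Here $u=(gy)^\nu$, so
\begin{equation}\label{fw}
\Pi=\tau y-y^2+2\alpha\tau y^3+\alpha y^4+g^\nu(\tau+2y)(1+2\alpha y^2)y^{1+\nu}.
\end{equation}
Thus $\Pi_{yyy}>0$, and $\Pi_y$ is a strictly convex function of $y$ that starts at $\tau$ and tends to $+\infty$. Its minimum is negative at $\tau=0$ and positive for large $\tau$. The minimum is continuous and strictly increasing in $\tau$, because $\partial_\tau\Pi_y=a'\ge1$. It therefore vanishes at exactly one temperature $\tau_c$. So there is exactly one critical point, and it has $\Pi_{yyy}>0$ and $a'>0$.

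For $\tau>\tau_c$ the isotherm is monotonic and there is no transition. For $\tau<\tau_c$ it has a single loop, with stable small and large branches. The difference $G_l-G_s$ has $P$-derivative $V_l-V_s>0$. By Eq.~(\ref{G}) it is positive at the top of the loop and negative at the bottom. If the bottom is at $P\le0$, we use instead that $G_l\to-\infty$ as $P\to0^+$. There is consequently exactly one first-order transition at every $0<T<T_c$.

The whole coexistence curve lies in the allowed range of pressure. The condition $\Pi_{yy}=0$ gives $6\alpha y_c^2<1$, and $\Pi_{yy}\ge-2$ gives $\Pi_y\le2(y_c-y)$ for $y\le y_c$. Hence $\Pi_c\le y_c^2$ and $\alpha\Pi_c<1/6$. The coexistence pressure is below $P_c$ because $dP/dT=\Delta S/\Delta V>0$. This extends the Van der Waals behaviour seen in Ref.~\cite{KG} to all $\alpha\ge0$ and $g>0$, and to the whole phase diagram.

\section{Critical exponents}\label{exp}

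We now allow any core and any $\alpha$. A \emph{critical point} is a black hole $(y_c,\tau_c,\Pi_c)$, with positive temperature and pressure, at which $\Pi(y,\tau_c)-\Pi_c$ vanishes to a finite order $\delta>1$ and $G$ has a local minimum. The order is automatically finite for an analytic core. By Eq.~(\ref{G}), $\delta$ is odd and the isotherm increases with $y$.

The key point is that the single function $a(y)$ in Eq.~(\ref{eos}) fixes both the critical isotherm and its response to temperature. Solving for $a$ at $\tau=\tau_c$ gives
\begin{equation}\label{A}
a(y)=A(y)+O\big((y-y_c)^\delta\big),\qquad A(y)=\frac{\Pi_c+3H(y)}{\tau_c+2y}.
\end{equation}
Put $a_c=a(y_c)=A(y_c)$, $u_c=u(y_c)$ and $\Delta=y-y_c$. Since $H$ is a quartic, we have the exact identity
\begin{align}
(\tau_c+2y)\left[A(y)-a_c\right]&=3H(y)-3H(y_c)-2a_c\Delta\nonumber\\
&=2y_c(1+2\alpha y_c^2)(2-u_c)\Delta+3(1+6\alpha y_c^2)\Delta^2+12\alpha y_c\Delta^3+3\alpha\Delta^4 .\label{key}
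\end{align}
Let $m$ be the order of the zero of $A-a_c$ at $y_c$. As $u=2$ means $\rho=\frac23\bar\rho$, Eq.~(\ref{key}) gives
\begin{equation}\label{m}
m=\begin{cases}
1,&\rho\ne\frac23\bar\rho\ \text{ at } r_c,\\
2,&\rho=\frac23\bar\rho\ \text{ at } r_c\ \text{ and } r_c^2\ne-6\alpha,\\
3,&\rho=\frac23\bar\rho\ \text{ at } r_c\ \text{ and } r_c^2=-6\alpha.
\end{cases}
\end{equation}
In the last case $\alpha\ne0$, so the cubic coefficient does not vanish. No core can therefore give $m>3$, and $m=3$ is impossible for $\alpha\ge0$.

By Eq.~(\ref{eos}), the condition $u_c=2$ is equivalent to
\begin{equation}\label{star}
\Pi_c=\Pi_*\equiv3y_c(1+2\alpha y_c^2)\tau_c+3y_c^2+9\alpha y_c^4 .
\end{equation}
For $\alpha>0$ the bound $\Pi_c<3/4\alpha$ then forces $r_c^2>6\alpha$. Also, $m\ge2$ means $a'(y_c)=0$, which for $\alpha\ge0$ requires $u'(y_c)<0$. The core must then have a shoulder, on which $\rho/\bar\rho$ increases outwards.

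We introduce $t=T/T_c-1$ and $\omega=V/V_c-1$, the latter being a smooth coordinate equivalent to $y$. The equation of state is exactly
\begin{equation}\label{local}
P=P_c+\tfrac12T_ca_c\,t+\varphi(\omega)+t\chi(\omega),\qquad \varphi=-c\,\omega^\delta\,[1+O(\omega)],\qquad \chi=\tfrac12T_c(a-a_c),
\end{equation}
with $c>0$. We work in a fixed small neighbourhood of $\omega=0$ and let $t\to0$.

Suppose first that $m=\delta=3$. Then $\chi=O(\omega^3)$ by Eq.~(\ref{A}), and $\partial_\omega P=-\omega^2[3c+O(\omega)+O(t)]$. Every nearby isotherm is monotonic and has a critical point at $\omega=0$. This is a $\lambda$-line, on which $C_P$ diverges and there is no latent heat.

In all other cases $m<\delta$, and Eq.~(\ref{A}) gives $\chi=b\,\omega^m[1+O(\omega)]$ with $b\ne0$. Then
\begin{equation}
\partial_\omega P=\chi'(\omega)\left[t-\zeta(\omega)\right],\qquad \zeta=-\frac{\varphi'}{\chi'}=\frac{c\,\delta}{b\,m}\,\omega^{\delta-m}[1+O(\omega)],
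\end{equation}
where $\zeta$ is smooth and strictly monotonic on each side of zero. There are three possibilities.

For $m=1$, the isotherm has one loop if $bt>0$ and none if $bt<0$. A first-order line ends at the critical point.

For $m=2$, the power $\delta-m$ is odd. For either sign of $t$, the derivative $\partial_\omega P$ has exactly two zeros, both simple, at $0$ and $\zeta^{-1}(t)$. There is one loop on both sides of $T_c$, so two first-order lines meet at an isolated critical point.

For $m=3$, there is one loop if $bt>0$. If $bt<0$, the isotherm is monotonic, with $\partial_\omega P=\partial_\omega^2P=0$ and $\partial_\omega^3P=6bt<0$ at $\omega=0$. A $\lambda$-line thus turns into a first-order line, as at a tricritical point.

When there is one loop, Maxwell's area law has a unique solution $\omega_s<\omega_l$. This is because the signed area is strictly monotonic in the pressure and has opposite signs at the two extrema of the loop. We rescale
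\begin{equation}
\omega=\epsilon\,\xi,\qquad \epsilon=|t|^{1/(\delta-m)} .
\end{equation}
Then $(\varphi+t\chi)/\epsilon^\delta$ converges with its derivatives, on bounded intervals of $\xi$, to
\begin{equation}
Q(\xi)=-c\,\xi^\delta+\operatorname{sgn}(t)\,b\,\xi^m .
\end{equation}
The extrema of the loop are at $\omega=O(\epsilon)$, so $\varphi+t\chi=O(\epsilon^\delta)$ at coexistence. Since $|\varphi+t\chi|\ge|\omega|^m(\frac c2|\omega|^{\delta-m}-2|bt|)$, the ratios $\omega_{s,l}/\epsilon$ are bounded. Their limit points lie on the two outer branches of $Q$ and obey its area law.

The polynomial $Q$ also has a single loop, so its area law has a unique solution $(\xi_s,\xi_l)$. This solution lies strictly outside the closed interval between the extrema of $Q$, an interval that contains $0$. Hence
\begin{equation}
\omega_{s,l}/\epsilon\to\xi_{s,l},\qquad \xi_s<0<\xi_l,\qquad Q'(\xi_{s,l})<0 .
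\end{equation}
The order parameter and the compressibility of either coexisting phase therefore behave as
\begin{equation}
V_l-V_s\propto\epsilon=|t|^{1/(\delta-m)},\qquad \kappa_T\propto\epsilon^{1-\delta}=|t|^{-(\delta-1)/(\delta-m)} ,
\end{equation}
which gives $\beta$ and $\gamma$ in Eq.~(\ref{main}).

Each homogeneous phase has $C_V=0$, since $S$ depends only on $V$, and this is often recorded as $\tilde\alpha=0$. As for a fluid, we define $\tilde\alpha$ instead by $C_V\propto|t|^{-\tilde\alpha}$ for the two-phase mixture of mean volume $V_c$. The fractions $p_s$, $p_l$ of the two phases tend to positive limits. Let $\bar\chi$ be the mean of $\chi$ over $[\omega_s,\omega_l]$. Clapeyron's relation and Eq.~(\ref{local}) give $d\omega_i/dt=[\bar\chi-\chi(\omega_i)]/\partial_\omega P(\omega_i)$. Differentiating the entropy of the mixture, with $dS/dV=a/2$, we find
\begin{equation}
C_V=\frac{TV_c}{T_c^2}\sum_{i=s,l}p_i\,\frac{[\chi(\omega_i)-\bar\chi]^2}{-\partial_\omega P(\omega_i)} .
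\end{equation}
The function $\xi^m$ is strictly monotonic or strictly convex, so its mean over $[\xi_s,\xi_l]$ differs from at least one endpoint value. Thus $C_V\propto\epsilon^{2m+1-\delta}$, which completes the proof of Eq.~(\ref{main}).

The scaling laws $\tilde\alpha+2\beta+\gamma=2$ and $\gamma=\beta(\delta-1)$ hold in every class. For $m=2$, $\delta=3$ we recover the value $\tilde\alpha=-2$ found for the anomaly black hole in Ref.~\cite{Heat}. The lowest classes are listed in Table~\ref{tab}.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
$m$ & coupling & $\delta=3$ & $\delta=5$ & $\delta=7$\\
\hline
1 & any $\alpha$ & $(0,\,1/2,\,1)$ & $(1/2,\,1/4,\,1)$ & $(2/3,\,1/6,\,1)$\\
2 & any $\alpha$ & $(-2,\,1,\,2)$ & $(0,\,1/3,\,4/3)$ & $(2/5,\,1/5,\,6/5)$\\
3 & $\alpha<0$ & $\lambda$-line & $(-1,\,1/2,\,2)$ & $(0,\,1/4,\,3/2)$\\
\hline
\end{tabular}
\caption{The exponents $(\tilde\alpha,\beta,\gamma)$ of the lowest universality classes.}\label{tab}
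\end{table}

\section{Realization of the universality classes}\label{real}

We now prove the converse. Fix any odd $\delta=2n+1\ge3$. Take either $m\in\{1,2\}$ with any $r_c^2>6|\alpha|$, or $m=3$ with $r_c^2=-6\alpha$. We construct a core with a critical point of class $(m,\delta)$ at $r_c$, at which the black hole is nonsingular and is the unique global minimum of $G$. By property (ii), the transitions of Sec.~\ref{exp} are then the equilibrium ones.

We use units with $r_c=1$, so that $-1/6\le\alpha<1/6$. Choose $0<\tau_c\le1/(3\delta)$. If $\alpha>0$, take $\tau_c$ small enough that $\Pi_*<3/4\alpha$, which is possible because $3+9\alpha<9/2<3/4\alpha$. We prescribe the critical isotherm to be
\begin{equation}\label{Theta}
\Theta(y)=\int_0^y(1-s^2)^{2n}(\tau_c+ks)\,ds,\qquad \Pi_c=\Theta(1)=\tau_cJ+\frac k{2\delta},
\end{equation}
where $J=\int_0^1(1-s^2)^{2n}ds<1$. It is strictly increasing, and $\Theta-\Pi_c$ has a zero of order $\delta$ at $y=1$.

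For $m\ge2$ we take $k=2\delta(\Pi_*-\tau_cJ)$, so that $\Pi_c=\Pi_*$. This value obeys $k\ge2\delta(3+9\alpha)\ge9$. For $m=1$ we take $k=1$, so that $\Pi_c<\Pi_*$. Equations (\ref{m}) and (\ref{star}) show that $m$ has the required value. The core that produces this isotherm is
\begin{equation}\label{core}
u=\frac{Z(y)}{y(\tau_c+2y)(1+2\alpha y^2)},\qquad Z=\Theta-\tau_cy(1+2\alpha y^2)+y^2-\alpha y^4 .
\end{equation}
It remains to check $u>0$ and the conditions (\ref{adm}). Near $y=0$ we have $Z=(1+k/2)y^2+O(y^3)$, so $u=O(y)$ and the density has the Maxwell fall-off $r^{-4}$. Moreover,
\begin{equation}\label{wec}
\frac{Du}u+3=\frac{DZ}Z+2-\frac{2y}{\tau_c+2y}-\frac{4\alpha y^2}{1+2\alpha y^2}.
\end{equation}

For $0<y\le\sqrt2$, Bernoulli's inequality gives $\Theta'\ge\tau_c(1-2ny^2)$, and so
\begin{equation}
Z'\ge2y(1-2\alpha y^2)-(2n+6\alpha)\tau_cy^2\ge\frac{2-\sqrt2}3\,y>0 .
\end{equation}
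On this interval $1+2\alpha y^2\ge1/3$, and the last two fractions in Eq.~(\ref{wec}) are each less than $1$. Hence $u>0$ and the WEC holds there, for both signs of $\alpha$.

Now let $\alpha\ge0$ and $y\ge\sqrt2$. Then $\Theta''\ge4ky^2\ge4y^2$, which gives
\begin{equation}
(DZ-Z)'=yZ''=y\left(\Theta''+2-12\alpha y^2-12\alpha\tau_cy\right)>0 .
\end{equation}
At $y=\sqrt2$ we have $D\Theta=\sqrt2\tau_c+2k$ and $\Theta\le\sqrt2\tau_c+k$. Therefore
\begin{equation}
(DZ-Z)\big|_{\sqrt2}\ge k+2-12\alpha-8\sqrt2\,\alpha\tau_c>k-1\ge0 .
\end{equation}
It follows that $DZ>Z>0$ for all $y\ge\sqrt2$. The two fractions in Eq.~(\ref{wec}) are less than $1$ and $2$, so the WEC holds here too. At large $y$ the rational function $u$ grows as $y^{4n}$ for $\alpha=0$ and as $y^{4n-2}$ for $\alpha>0$. Thus (\ref{core}) is a core. Since $\Theta$ is strictly increasing, Eq.~(\ref{G}) shows that $y=1$ is the unique global minimum of $G$.

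For $\alpha<0$ the expression (\ref{core}) has a pole at $y_b=(2|\alpha|)^{-1/2}\ge\sqrt3$, and we modify it inside the critical horizon. Choose a small $h>0$ and a constant $\nu>0$ larger than the maximum of $Du/u$ on $[1,\sqrt2]$. Keep $u$ for $y\le1+h$. Continue it by interpolating $Du/u$ smoothly, as a convex combination, from its old value to $\nu$ on $[1+h,1+2h]$, and set $Du/u=\nu$ beyond. The new $u$ satisfies (\ref{adm}).

On $(1,\sqrt2]$ the new $u$ is at least the old one. The isotherm therefore still exceeds $\Pi_c$ there, and $G$ exceeds its value at $y=1$. If $u_0>0$ is the minimum of the old $u$ on $[1,\sqrt2]$, Eq.~(\ref{slopes}) gives
\begin{equation}
\ln\frac{w(1)}{w(0)}=\int_1^\infty\frac{3\,dy}{y(1+u)}\le6h+\frac3{\nu u_0}.
\end{equation}
Since $H(\sqrt2)>H(1)$, we can choose $h$ small and $\nu$ large enough that
\begin{equation}\label{mass}
w(0)\left[H(\sqrt2)+\Pi_c/3\right]>w(1)\left[H(1)+\Pi_c/3\right]=2M_c .
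\end{equation}
Every horizon with $\sqrt2\le y\le y_b$ then has larger mass and smaller entropy than the critical one, and hence larger $G$. So $y=1$ is again the unique global minimum. Finally, $H(\sqrt2)<H(y_b)=1/4|\alpha|$, so Eq.~(\ref{mass}) implies the regularity condition (\ref{reg}) at and near the critical point. This completes the construction.

As an example, take $\alpha=0$, $n=2$, $\tau_c=1/15$ and $k=29984/945$ in Eq.~(\ref{core}). The resulting nonsingular black hole has a critical point at $r_c=1$, $T_c=1/60\pi$, $P_c=2/5\pi$, with
\begin{equation}
(\tilde\alpha,\beta,\gamma,\delta)=\left(0,\tfrac13,\tfrac43,5\right).
\end{equation}
Its order parameter follows the cube-root law that Guggenheim found for real fluids \cite{Gugg}.

Non-standard exponents also arise from familiar profiles. Take $\alpha=0$ and a sum of two Hayward cores,
\begin{equation}
\sigma=\frac{14592}{14935}\,\frac{r^3}{r^3+23}+\frac{343}{14935}\,\frac{r^3}{r^3+2/19},\qquad w=\frac{(r^3+23)(r^3+2/19)}{r^3+65/103}.
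\end{equation}
Equation (\ref{slopes}) gives
\begin{equation}
1+u=\frac{(1+23y^3)(19+2y^3)(103+65y^3)}{E(y)},\qquad E=1957+2470y^3+23797y^6 ,
\end{equation}
so $u(1)=2$. At $\tau_c=62/25$ the equation of state factorizes as
\begin{equation}
\Pi(y,\tau_c)-\frac{261}{25}=\frac{(y-1)^3\,U(y)}{25\,E(y)},
\end{equation}
where
\begin{align}
U={}&149500y^8+633880y^7+1453140y^6+2486155y^5+5795851y^4\nonumber\\
&+5171211y^3+2749585y^2+1410997y+510777 .
\end{align}
All the coefficients are positive, so $y=1$ is the unique global minimum of $G$, with $\delta=3$ and $m=2$. This is an isolated critical point with $\beta=1$ and $\gamma=2$, although each of the two cores alone is of Van der Waals type by Sec.~\ref{stab}.

\section{Conclusion}\label{con}

We have determined the universality classes of the nonsingular AdS black holes (\ref{w}) of $4D$ EGB gravity at fixed core. The Van der Waals behaviour found by Kumar and Ghosh holds globally for the Hayward and Bardeen cores at every $\alpha\ge0$, but it does not follow from regularity or from the WEC. The complete list of exponents is Eq.~(\ref{main}). It consists of two infinite series for $\alpha\ge0$ and three for $\alpha<0$, and every entry is realized. The series is selected by the local conditions (\ref{m}). In particular, $\lambda$-lines occur only for negative coupling and only at $r_+^2=6|\alpha|$.

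All classes other than $m=1$, $\delta=3$ require a tuned core. Their exponents are classical, so the agreement with Guggenheim's law does not come from critical fluctuations. The action (\ref{action}) places the coexisting phases in one theory, but it is non-polynomial and is defined only for $\mathcal F>0$. We have not studied its non-spherical perturbations, and the dynamical stability of these critical black holes remains open.

\end{document}
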